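\documentclass[12pt]{article}
\usepackage{amsmath}
\def\rts{\sqrt s}
\def\mev{~{\rm MeV}}
\def\gev{~{\rm GeV}}
\def\pb{~{\rm pb}}
\def\fbi{~{\rm fb}^{-1}}
\def\vev#1{\langle #1\rangle}
\def\bst{\beta^*}
\def\vth{\boldsymbol\theta}
\def\mupmum{\mu^+\mu^-}
\def\Eq#1{Eq.~(\ref{#1})}
\def\topic#1{\begin{itemize}\item{\bf\boldmath #1}\end{itemize}}
\def\subtopic#1{\medskip\noindent{\bf #1}\medskip}

\begin{document}
\title{The Higgs Line Shape at a Muon Collider}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I derive the effective $s$-channel cross section at a muon collider including the angular divergence of the beams, for any bunch length. For the Higgs factory designs, a fit with the standard line shape overestimates the Higgs mass by $0.8$--$1.0$~MeV and, in the scans considered, the width by 6--12\%. The new line shape, calibrated with muon pairs, removes both biases. With the event rates and luminosity for which a width error of $0.14$~MeV has been projected, a three-point scan then gives $0.10$~MeV.
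\end{abstract}

A muon collider can measure the mass $M$ and total width $\Gamma$ of the Higgs boson by scanning the $s$-channel resonance. Gunion's review \cite{gunion}, following Ref.~\cite{bbgh}, obtains the effective cross section $\overline\sigma$ by folding the Breit-Wigner form with a Gaussian energy spread and with bremsstrahlung. It finds a 16\% error on $\Gamma$ for $L=0.4\fbi$ and $M=110\gev$. The same ingredients underlie the later work \cite{casal,hanliu,jadach,ghl,dgl}. For $M=125\gev$ and $L=4.2\fbi$, Greco, Han and Liu \cite{ghl} project $\Delta\Gamma=0.14\mev$ and $\Delta M=0.07\mev$. De Blas, Gu and Liu \cite{dgl}, with their own event selections, find about 2\% on $\Gamma$ for $20\fbi$.

These calculations treat the colliding muons as exactly antiparallel. In this paper I show that this is inadequate at the projected precision, and I give a line shape and a calibration that are adequate.

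The machines considered are the two Higgs factory designs of Ref.~\cite{alexahin}. In terms of the relative beam energy spread $R$, normalized rms emittance $\epsilon_N$, interaction-point beta function $\bst$ and rms bunch length $\sigma_z$, they are:
\begin{itemize}
\item Initial: $R=0.003\%$, $\epsilon_N=0.4$~mm, $\bst=3.3$~cm, $\sigma_z=5.6$~cm;
\item Upgrade: $R=0.004\%$, $\epsilon_N=0.2$~mm, $\bst=1.7$~cm, $\sigma_z=6.3$~cm.
\end{itemize}
I take $M=125\gev$ and $\Gamma=4.07\mev$. The nominal energy $\rts=2E$ is twice the mean beam energy, and the Gaussian spread is $\sigma=R\rts/\sqrt2$. These two quantities are what spin precession measures \cite{raja}.

Two muons that meet at an angle have an invariant mass below the sum of their energies. The basic result, derived below, is that the deficit $Y\ge0$ has the distribution
\begin{equation}
p(Y)=\frac{e^{-Y/\delta}}{\sqrt\pi\,w(a)\,\delta\,\sqrt{a^2+Y/\delta}}\,,
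\qquad
\delta=\frac{m_\mu\epsilon_N}{\bst}\,,\qquad a=\frac{\bst}{\sigma_z}\,,
\label{spectrum}
\end{equation}
where $w(a)=e^{a^2}{\rm erfc}(a)$. The scale $\delta$ does not depend on the beam energy. It was only $0.2\mev$ for the $R=0.003\%$ ring studied in the late 1990s \cite{ankenbrandt}. For the two designs above it is about $1.3\mev$, or 18 times the projected mass error.

The underlying kinematics is familiar from $e^+e^-$ rings. The mean shift for short bunches, $E(\sigma_{x'}^2+\sigma_{y'}^2)/2$ in terms of the rms beam angles, is given in Ref.~\cite{bl}, and corrections of this type were assessed for the $J/\psi$ mass measurements \cite{vepp}. I have not found the effect in any study of the muon collider scan. What is new here is the full distribution for arbitrary bunch length, the resulting line shape, and its consequences for $M$ and $\Gamma$.

\section*{Physics}

\topic{The Luminosity Spectrum}

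We assume two equal, round, Gaussian beams that collide head-on with a common waist at $z=0$ and drift freely through the luminous region. The energy of a muon is independent of its other coordinates. Let $\vth_i$ be the transverse momentum of muon $i$ divided by $E$. The pair has $\mathbf P_T=E(\vth_1+\vth_2)$ and $\hat s=(E_1+E_2)^2-P_z^2-P_T^2$, so that\footnote{The omitted terms, $P_z^2/2\rts$, $Y^2/2\rts$ and $Y(E_i-E)/E$, are typically below $10^{-4}\mev$.}
\begin{equation}
\sqrt{\hat s}=E_1+E_2-Y\,,\qquad Y=\frac{P_T^2}{2\rts}=\frac E4\,|\vth_1+\vth_2|^2\,.
\label{kin}
\end{equation}

Consider one transverse plane. At the waist, the position $r_0$ and angle $\theta$ of a muon are independent Gaussians with variances $\epsilon\bst$ and $\epsilon/\bst$, where $\epsilon=\epsilon_Nm_\mu/E$. At $z$ the position is $r=r_0\pm z\theta$, with opposite signs for the two beams. Define
\begin{equation}
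h(z)=\frac1{1+z^2/\beta^{*2}}\,.
\end{equation}
Then $\vev{r^2}=\epsilon\bst/h$ and $\vev{r\theta}=\pm z\epsilon/\bst$. At given $r$ and $z$, the angle is therefore Gaussian with
\begin{equation}
\vev{\theta}=\pm\frac{rzh}{\beta^{*2}}\,,\qquad {\rm Var}\,\theta=\frac{\epsilon h}{\bst}\,.
\label{cond}
\end{equation}

The collision rate is proportional to the product of the two phase-space densities at a common space-time point, since the flux factor is constant up to $O(\theta^2)$. At that point the two muons are thus independent. The means in \Eq{cond} cancel in the sum $\vth_1+\vth_2$, each component of which is a centered Gaussian of variance $2\epsilon h/\bst$. By \Eq{kin}, $Y$ at fixed $z$ is exponentially distributed with mean $E\epsilon h/\bst=\delta\,h(z)$.

Next we need the distribution of $z$. The transverse overlap of the beams is proportional to $h$, and the time integral of the two longitudinal profiles is proportional to $e^{-z^2/\sigma_z^2}$. This gives the usual hourglass form\footnote{Its normalization is ${\cal L}=f\,n\,N_\mu^2\sqrt\pi\,a\,w(a)/(4\pi\epsilon\bst)$, where $f$ is the repetition rate, $N_\mu$ the bunch population, and $n\simeq650$ the number of turns in half a dilated muon lifetime. For $(f,N_\mu)=(30~{\rm Hz},2\times10^{12})$ and $(15~{\rm Hz},4\times10^{12})$ this is $1.7$ and $7.9\times10^{31}\,{\rm cm^{-2}s^{-1}}$. Ref.~\cite{alexahin} quotes $1.7$ and $8.0$, so our beam model reproduces the design luminosities.}
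\begin{equation}
\frac{d{\cal L}}{dz}\propto h(z)\,e^{-z^2/\sigma_z^2}\,.
\label{dldz}
\end{equation}
On multiplying by the exponential density $e^{-Y/\delta h}/\delta h$, the prefactor $h$ cancels:
\begin{equation}
\frac{d^2{\cal L}}{dz\,dY}\propto
\exp\left[-\frac Y\delta-\frac{z^2}{\beta^{*2}}\left(a^2+\frac Y\delta\right)\right].
\end{equation}
The $z$ integral is now Gaussian. Together with $\int_0^\infty dy\,e^{-y}(a^2+y)^{-1/2}=\sqrt\pi\,w(a)$, it yields \Eq{spectrum}. Rescaling $y$ in the same integral gives
\begin{equation}
\vev{e^{-tY}}=\frac{w(a\sqrt{1+t\delta})}{\sqrt{1+t\delta}\;w(a)}\,.
\label{laplace}
\end{equation}

The moments are $\vev{Y^n}=n!\,\delta^n\vev{h^n}$, with $h$ averaged over \Eq{dldz}. Integrating the $z$ derivative of $z\,h^ne^{-z^2/\sigma_z^2}$ over all $z$, for $n=1,2$, we find
\begin{equation}
\vev h=\frac12-a^2+\frac a{\sqrt\pi\,w(a)}\,,\qquad
\vev{h^2}=\frac{(3-2a^2)\vev h+2a^2}4\,.
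\end{equation}
The mean shift tends to the known value $\delta$ for short bunches and to $\delta/2$ for long ones. Numerical values appear in Table~\ref{machines}.

The extra variance is as large as would result from increasing $\sigma$ by 7\% (Initial) or 3.5\% (Upgrade). For comparison, Ref.~\cite{casal} concluded that $\sigma$ must be known to about 1\%.

\begin{table}[h]
\caption{The energy deficit for the two designs. Energies are in MeV.\label{machines}}
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|c|c|}
\hline
 & $\sigma$ & $\delta$ & $a$ & $w(a)$ & $\vev h$ & $\vev{h^2}$ & $\vev Y$ & $\sqrt{{\rm Var}\,Y}$\\ \hline
Initial & 2.652 & 1.281 & 0.5893 & 0.5726 & 0.7333 & 0.5963 & 0.939 & 1.036\\
Upgrade & 3.536 & 1.243 & 0.2698 & 0.7558 & 0.6286 & 0.4850 & 0.781 & 0.942\\ \hline
\end{tabular}
\end{center}
\end{table}

\subtopic{A Floor on the Energy Resolution}

One might try to cancel $Y$ by giving larger energies to muons with larger angles. This can succeed only in part. Keep the spatial and angular distributions fixed, but allow $E_i$ to be correlated in any way with the coordinates of muon $i$.

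At a given collision point, let $\tilde\vth_i$ be the deviation of $\vth_i$ from its mean. Then \Eq{kin} reads
\begin{equation}
\sqrt{\hat s}=f_1+f_2-\frac E2\,\tilde\vth_1\cdot\tilde\vth_2\,,
\end{equation}
where $f_i$ depends on muon $i$ alone. The last term has zero average over either muon, so it is uncorrelated with $f_1+f_2$. By \Eq{cond} its variance is $\delta^2h^2/2$. Averaging over collision points,
\begin{equation}
{\rm Var}\sqrt{\hat s}\ \ge\ \tfrac12\,\delta^2\vev{h^2}\,.
\end{equation}
The rms resolution thus cannot be brought below $0.70\mev$ (Initial) or $0.61\mev$ (Upgrade). Telnov found an analogous non-factorizable limit for monochromatization with a large crossing angle \cite{telnov}.

\topic{The Effective Cross Section}

Near the pole, the cross section for $\mupmum\to h\to X$ is
\[
\frac{\sigma_0}{1+4(\sqrt{\hat s}-M)^2/\Gamma^2}\,,\qquad
\sigma_0=\frac{4\pi B(\mu\mu)B(X)}{M^2}\,.
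\]
Bremsstrahlung lowers $\sqrt{\hat s}$ by a further amount $\omega$. Within a few MeV of the pole only soft photons matter, and the density of $\omega$ is \cite{kf}
\begin{equation}
C\,\eta\,\omega^{\eta-1}\left(\frac2M\right)^\eta,\qquad
\eta=\frac{2\alpha}\pi\left(\ln\frac{M^2}{m_\mu^2}-1\right)=0.0611\,.
\end{equation}
Here $C$ is a constant close to 1 that does not affect the shape. The neglected terms are suppressed by $\Gamma/M$ or $|\rts-M|/M$.

Introduce the scaled variables
\begin{equation}
\rho=\frac\Gamma{2\sigma}\,,\qquad x=\frac{\rts-M-\vev Y}\sigma\,,
\end{equation}
and write the resonance factor as $(1+u^2/\rho^2)^{-1}=\rho\,{\rm Re}\int_0^\infty dk\,e^{iku-\rho k}$. In this expression
\[
u=x+g-\frac{Y-\vev Y}\sigma-\frac\omega\sigma\,,
\]
with $g$ a unit Gaussian. The three fluctuations are independent. Averaging over $g$ gives $e^{-k^2/2}$. Integrating over $\omega$ gives $C\,\Gamma_E(1+\eta)(2\sigma/M)^\eta(ik)^{-\eta}$, where $\Gamma_E$ is Euler's function. The average over $Y$ is \Eq{laplace} at $t=ik/\sigma$. The result is
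\begin{align}
\overline\sigma&=\sigma_0\,C\,\Gamma_E(1+\eta)\left(\frac{2\sigma}M\right)^\eta\rho\,G(x,\rho)\,,\label{sigbar}\\
G(x,\rho)&={\rm Re}\int_0^\infty\frac{dk}{(ik)^\eta}\,e^{ikx-\rho k-k^2/2}\,\phi(k)\,,\label{gdef}\\
\phi(k)&=e^{ik\vev Y/\sigma}\,\frac{w(aq)}{q\,w(a)}\,,\qquad q=\sqrt{1+ik\delta/\sigma}\,.\label{phidef}
\end{align}

Let $F(x,\rho)$ denote \Eq{gdef} with $\phi=1$. The standard line shape is $F$, evaluated at $(\rts-M)/\sigma$. If bremsstrahlung is also dropped, then $F(0,\rho)=\sqrt{\pi/2}\,w(\rho/\sqrt2)$. Eq.~(1) of Ref.~\cite{gunion} follows from this on approximating $w(y)$ by $(1+\pi y^2)^{-1/2}$.

\topic{The Higgs Mass and Width}

Since $\phi=1+O(k^2\delta^2/\sigma^2)$, a fit with the standard line shape returns $M+\vev Y$ to first order in $\delta$, {\it for any choice of scan points}. The width is affected at second order, by an amount that depends on the scan.

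We use three points, as in Refs.~\cite{gunion,bbgh}, and place them at $x=0,\pm3$. The required values of $F$ and $G$ are listed in Table~\ref{shape}.\footnote{All numbers were evaluated by hand from the formulas given; no simulation is involved. For \Eq{gdef} I used the trapezoidal rule with end-point corrections \cite{navot},
\[
\int_0^\infty k^{-\eta}f\,dk\simeq\frac12\sum_{j=1}^8\Big(\frac j2\Big)^{-\eta}f\Big(\frac j2\Big)-\sum_{m=0}^7\zeta(\eta-m)\,2^{\eta-m-1}\frac{f^{(m)}(0)}{m!}\,.
\]
As a check, this rule and the convergent power series in $\rho$ both give $F(0,\rho)=0.79161$ for the Initial design.}

\begin{table}[h]
\caption{Line shapes and fit coefficients at the scan points, for $\rho=0.7674$ (Initial) and $\rho=0.5756$ (Upgrade). The variances $v$ are in ${\rm pb}^{-1}$.\label{shape}}
\begin{center}
\begin{tabular}{|l|r|c|c|r|r|r|r|c|}
\hline
 & $x$ & $F$ & $G$ & $\partial_x\ln G$ & $\partial_\rho\ln G$ & $c^\rho$ & $c^x$ & $v$\\ \hline
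Initial & $-3$ & 0.1208 & 0.1268 & $0.806$ & $0.759$ & $0.422$ & $0.594$ & 1.166\\
 & $0$ & 0.7916 & 0.7667 & $0.036$ & $-0.526$ & $-0.943$ & $0.275$ & 0.115\\
 & $3$ & 0.1896 & 0.1980 & $-0.589$ & $0.352$ & $0.521$ & $-0.869$ & 0.670\\ \hline
Upgrade & $-3$ & 0.1000 & 0.1031 & $0.912$ & $1.144$ & $0.322$ & $0.516$ & 2.090\\
 & $0$ & 0.8828 & 0.8668 & $0.048$ & $-0.579$ & $-0.722$ & $0.282$ & 0.140\\
 & $3$ & 0.1726 & 0.1774 & $-0.647$ & $0.536$ & $0.400$ & $-0.798$ & 1.075\\ \hline
\end{tabular}
\end{center}
\end{table}

Small changes $d_i$ of $\ln\overline\sigma$ at the three points change the fitted $\rho$ by $\sum_ic_i^\rho d_i$. The coefficients are fixed by
\begin{equation}
\sum_ic_i^\rho=0\,,\qquad\sum_ic_i^\rho\,\partial_x\ln G_i=0\,,\qquad\sum_ic_i^\rho\,\partial_\rho\ln G_i=1\,.
\end{equation}
The $c_i^x$, which give the displacement in $x$, obey the same conditions with $x$ and $\rho$ interchanged. Both sets are included in Table~\ref{shape}.

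\subtopic{Fit with the Standard Line Shape}

With three points and three parameters, the fit solves
\begin{equation}
K\,F(x_i-x_0,\rho')=G(x_i,\rho)\,,\qquad i=1,2,3\,,
\label{fit}
\end{equation}
for $K$, $x_0$ and $\rho'$. The solution does not depend on the luminosities or on the background levels. Nor does such a fit give any warning that the shape is wrong.

The fitted mass exceeds $M$ by $\vev Y+\sigma x_0$, and the fitted width exceeds $\Gamma$ by $2\sigma(\rho'-\rho)$. The product $B(\mu\mu)B(X)$ is multiplied by $K\rho/\rho'$.

The linear estimate $\rho'-\rho\simeq\sum_ic_i^\rho\ln(G_i/F_i)$ gives $0.073$ and $0.034$ for the two designs. Iterating \Eq{fit} gives the values in Table~\ref{results}. The spacing $x=0,\pm2$ of the earlier three-point scan \cite{bbgh,casal} is more sensitive still. For the Initial design it gives $\rho'=0.859$ and $x_0=-0.007$, so that the mass is too high by $0.92\mev$ and the width by $0.49\mev$, or 12\%.

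\subtopic{Fit with the New Line Shape}

A fit with \Eq{sigbar} is free of these biases. To find its statistical errors, we adopt the inputs of Ref.~\cite{ghl}. For $R=0.003\%$ and no divergence, the $b\bar b$ and $WW^*$ signals at $\rts=M$ are $12\pb$ and $4.6\pb$. The backgrounds are $20\pb$ and $0.051\pb$. As in that three-parameter fit, the backgrounds and the ratio of the two signals are treated as known.

Dividing by $F(0,\rho)=0.7916$, the signals for the Initial design are $s_{b\bar b}=15.16\,G\pb$ and $s_{WW^*}=5.81\,G\pb$. For the Upgrade, \Eq{sigbar} multiplies these coefficients by $(3/4)^{1-\eta}=0.763$.

With luminosity $L_i$ at point $i$, Poisson statistics determines $\ln\overline\sigma$ with variance $v_i/L_i$, where
\[
\frac1v=\sum_X\frac{s_X^2}{s_X+b_X}
\]
and $b_X$ is the background. Sharing $L$ equally among the three points,
\begin{equation}
\Delta\Gamma=2\sigma\Big[\frac3L\sum_i(c_i^\rho)^2v_i\Big]^{1/2},\qquad
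\Delta M=\sigma\Big[\frac3L\sum_i(c_i^x)^2v_i\Big]^{1/2}.
\label{errors}
\end{equation}

\begin{table}[h]
\caption{Biases of the standard fit and statistical errors of the new fit, for the scan $x=0,\pm3$.\label{results}}
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & Initial & Upgrade\\ \hline
Solution $(K,\,x_0,\,\rho')$ of \Eq{fit} & $(1.007,\,0.016,\,0.837)$ & $(1.002,\,0.011,\,0.609)$\\
Bias in $M$ (MeV) & $+0.98$ & $+0.82$\\
Bias in $\Gamma$ (MeV) & $+0.37$ (9\%) & $+0.24$ (6\%)\\
Bias in $B(\mu\mu)B(X)$ & $-8\%$ & $-5\%$\\ \hline
$\Delta M$ (MeV), $L=4.2\fbi$ & 0.068 & 0.106\\
$\Delta\Gamma$ (MeV), $L=4.2\fbi$ & 0.099 & 0.128\\ \hline
\end{tabular}
\end{center}
\end{table}

Table~\ref{results} shows the outcome for $L=4.2\fbi$.\footnote{This is about five years of Upgrade running. It is more than the Initial design could deliver in a reasonable time, but $R=0.003\%$ with $4.2\fbi$ is the benchmark of Ref.~\cite{ghl}.} The mass bias of the standard fit is 14 (Initial) or 8 (Upgrade) times the statistical error. The width bias is $3.7$ or $1.8$ times the statistical error.

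For $R=0.003\%$, the new fit gives $\Delta\Gamma=0.099\mev$, compared with $0.14\mev$ in Ref.~\cite{ghl}, and an equal mass error. This is worth a factor of two in luminosity, even though our rates include the loss from divergence. The statistical gain comes from the placement of the points, since Ref.~\cite{ghl} spreads 21 of them over $\pm30\mev$. Spending the first $0.2\fbi$ on that wider grid would locate the peak to about $0.3\mev$ and raise our errors by less than 3\%.

For $20\fbi$, \Eq{errors} gives $\Delta\Gamma/\Gamma=1.1\%$. This should not be compared directly with the 2\% of Ref.~\cite{dgl}, whose selections differ.

\topic{Calibration with $\mupmum\to\mupmum$}

To use \Eq{sigbar} we must know $\delta$ for the beams in collision. Muon pairs have been used to measure interaction-point beam parameters at CESR and PEP-II. At PEP-II this included the $z$ dependence of the transverse boost \cite{cesr,pep}. I adapt that idea in a form that needs no model of photon radiation.

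The vertex distribution, \Eq{dldz}, determines $\bst$ and $\sigma_z$, and hence $a$ and $h(z)$. For each event, let $\vartheta_{1,2}$ and $\varphi_{1,2}$ be the polar and azimuthal angles of the outgoing muons. Form
\begin{equation}
\xi=\frac{\varphi_1-\varphi_2-\pi}{1/\sin\vartheta_1+1/\sin\vartheta_2}\,,
\end{equation}
with the numerator taken in $(-\pi,\pi)$. No momentum measurement is needed.

Relative to an exactly head-on collision, the event is boosted by $\mathbf b=(\vth_1+\vth_2)/2$ and tilted by $\boldsymbol\tau=(\vth_1-\vth_2)/2$. An outgoing muon of energy $E'$ gains transverse momentum $E'(\mathbf b+\boldsymbol\tau\cos\vartheta)$. Let $\mathbf n$ be the unit vector in the direction of increasing $\varphi_1$. For nearly coplanar muons, and to first order in the beam angles,
\begin{equation}
\xi=\xi_0+\mathbf n\cdot\mathbf b+
\frac{\sin(\vartheta_1+\vartheta_2)}{\sin\vartheta_1+\sin\vartheta_2}\;\mathbf n\cdot\boldsymbol\tau\,,
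\end{equation}
where $\xi_0$ contains the effects of radiation and of detector resolution.

The three terms behave differently with $z$.
(i) By \Eq{cond}, $\mathbf n\cdot\mathbf b$ is Gaussian with variance $\epsilon h/2\bst=\delta h/M$, and it is independent of $\boldsymbol\tau$.
(ii) The collision point has $\vev{r^2}=\epsilon\bst/2h$. The variance of each component of $\boldsymbol\tau$ is thus $\epsilon(1-h)/2\bst$ from the means in \Eq{cond}, plus $\epsilon h/2\bst$ from the fluctuations. The sum does not depend on $z$.
(iii) Radiation does not depend on $z$. We assume the same of the detector response over the few centimeters involved.

It follows that, for any constant $\lambda$,
\begin{equation}
\vev{\cos\lambda\xi}_z=c(\lambda)\,\exp\left[-\frac{\lambda^2\delta}{2M}\,h(z)\right],
\label{calib}
\end{equation}
with $c(\lambda)$ independent of $z$. A two-parameter fit to the $z$ dependence therefore gives $\delta$, whatever the distribution of $\xi_0$.

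The error of this fit is easily bounded. Choose $\lambda^2\simeq2M/\delta$, so that the right side of \Eq{calib} is $c\,e^{-h}\ge c/e$. Each event has ${\rm Var}(\cos\lambda\xi)\le1$. For a large number $N$ of events, a least-squares fit of $c$ and $\delta$ then has
\begin{equation}
\left(\frac{\Delta\delta}\delta\right)^2\le
\Big[\min_{h_0}\sum_{j=1}^Nc^2e^{-2h_j}(h_j-h_0)^2\Big]^{-1}
\le\frac{e^2}{c^2\,N\,{\rm Var}\,h}\,.
\label{deltaerr}
\end{equation}
From Table~\ref{machines}, ${\rm Var}\,h=0.059$ (Initial) or $0.090$ (Upgrade).

The lowest-order QED cross section is
\[
\frac{d\sigma}{d\cos\vartheta}=\frac{\pi\alpha^2}{2s}\,\frac{(3+\cos^2\vartheta)^2}{(1-\cos\vartheta)^2}\,.
\]
It integrates to $0.46$~nb for $20^\circ<\vartheta<160^\circ$, or $1.9\times10^6$ events in $4.2\fbi$. For tracking errors well below $1/\lambda\simeq2$~mrad, the leading double logarithm suggests $c\sim\exp[-(\alpha/\pi)\ln^2\lambda^2]\simeq0.7$. This estimate affects only the size of the error, since $c$ is fitted.

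Taking $N=10^6$ and $c=0.5$, \Eq{deltaerr} gives $\Delta\delta/\delta\le2.2\%$. At leading order the mass correction scales as $\delta$ and the width correction as $\delta^2$, so each is then uncertain by about $0.02\mev$. Including this, the errors for $R=0.003\%$ and $L=4.2\fbi$ are
\begin{equation}
\Delta M=0.07\mev\,,\qquad\Delta\Gamma=0.10\mev\,.
\end{equation}

\section*{Discussion and Conclusions}

The energy resolution of a muon collider is set by $m_\mu\epsilon_N/\bst$ as well as by $R$. For the Higgs factory designs, the standard line shape would limit the accuracy of the scan to about $0.9\mev$ in $M$ and $0.2$--$0.5\mev$ in $\Gamma$ for the scans considered, regardless of luminosity. Eqs.~(\ref{sigbar})--(\ref{phidef}) remove this limit at the cost of one calibration, which the muon pairs collected during the scan provide.

These errors are projections within the stated beam model. As in Ref.~\cite{ghl}, they omit machine backgrounds, the absolute energy scale (about $0.1\mev$ \cite{raja,alexahin}) and the uncertainty in $\sigma$ \cite{casal}. I have also left out the electric potential of the bunches \cite{vepp} and beam-beam distortion of the optics. The latter can be tested through the $z$ dependence in Eqs.~(\ref{dldz}) and (\ref{calib}).

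The results apply to any narrow $s$-channel state, including the sneutrinos and technicolor bosons of Ref.~\cite{gunion}. Because $\delta$ is independent of energy, they matter more for lighter states. With $R=0.003\%$ and the optics of the Initial design, divergence would be the larger source of energy spread below $\rts\simeq50\gev$. Future designs for such machines should quote $\delta$ alongside $R$.

\end{document}
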